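# Exact classical-trajectory description of a twisted electron wavepacket in a finite laser pulse

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability current of a Dirac wavepacket in an arbitrary plane-wave pulse is expressed exactly through classical trajectories. We construct a phase-space distribution that does not depend on the pulse and is transported by the Lorentz force without quantum corrections. The Dirac current equals the current of this ensemble plus the bound current of dipoles moving along the same trajectories. The joint distribution of the longitudinal coordinate and the transverse momentum is exactly classical. The full density differs from the classical one by at most $3\lambda/2$ in the Kantorovich distance, where $\lambda$ is a Compton-scale length independent of the time and of the pulse. For exponential twisted packets the distribution is found in closed form. We also obtain the exact mean and dispersion of the final angular momentum, which remains sharp if and only if both the area and the first moment of the electric field vanish.

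## I. Introduction

Twisted electrons carry orbital angular momentum along their direction of propagation and are now produced in electron microscopes [1]. Their interaction with a plane electromagnetic wave can be treated by superposing Volkov solutions [2]. This was done for Bessel beams in Refs. [3,4]. Ababekri *et al.* [5] later showed that the center of such a beam follows a classical orbit for several pulse polarizations. A Bessel beam, however, has a single value of the light-front momentum and is therefore infinitely long.

Packets of finite length were studied numerically by Aleksandrov *et al.* [6], who made two main observations. First, the mean coordinates are well reproduced by averaging classical trajectories over the direction of the transverse momentum. Second, a pulse with a nonzero electric-field area leaves the electron with a large uncertainty in the total angular momentum. No error estimate for the first effect or formula for the second was given. Recently, Liu, Geng, and Ji [7] developed a thawed Gaussian approximation for vortex packets in general fields. It requires a packet that is short compared with the scale of the field and narrow in momentum.

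The known phase-space methods do not provide an exact correspondence either. The Vlasov equation follows from the Dirac equation in the limit $\hbar\to0$ [8], while the covariant Wigner function computed in a plane wave in Ref. [9] leaves the mass shell. The obstacle is that the light-front Hamiltonian is not quadratic in the longitudinal momentum, so the ordinary Wigner function does not obey the Liouville equation.

Here we remove this obstacle. To each pair of Volkov states we assign a classical orbit along which their phase difference is constant, for all pulses simultaneously. This yields an exact trajectory representation of the whole Dirac current, Eq. (17), and an error bound for the purely classical density that is uniform in the pulse and in time, Eq. (24). Neither result restricts the size of the packet. We also determine the final angular momentum exactly, Eqs. (29) and (30).

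The idea of adapting a Wigner function to a dispersion law is known in optics [10,11]. In one dimension our construction reduces to the affine distribution of Unterberger [12,13], and related midpoints occur in the quantization of solvable symmetric spaces [14]. To our knowledge, the pulse-independent orbit, the resulting form of the Dirac current, and the uniform bound are new.

Section II specifies the field and the classical motion. Pairs of plane-wave states are considered in Sec. III and wavepackets in Sec. IV. The physical consequences are derived in Sec. V. Three appendices contain the longer calculations.

Units with $\hbar=c=1$ are used, and $m$ and $e$ are the electron mass and charge.

## II. Setup. Classical motion in a plane-wave pulse

The pulse travels against the $z$ axis. We introduce $\xi=t+z$, $\eta=(t-z)/2$, and $\mathbf r=(x,y)$. The transverse electric field $\mathbf E(\xi)$ is smooth and vanishes for $|\xi|>\xi_{\max}$. Its shape, strength, and polarization are otherwise arbitrary. Radiation is neglected. The vector potential enters through

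$$
\mathbf a(\xi)=-e\mathbf A(\xi)=e\int_{-\infty}^{\xi}\mathbf E(\xi')\,d\xi' . \tag{1}
$$

Behind the pulse, $\mathbf a=\mathbf a_\infty$ and $\int_{-\infty}^\xi\mathbf a\,d\xi'=\mathbf a_\infty\xi+\mathbf b$, where

$$
\mathbf a_\infty=e\int\mathbf E\,d\xi\equiv e\mathbf S_E,\qquad \mathbf b=-e\int\xi\,\mathbf E\,d\xi . \tag{2}
$$

These are the two memory vectors of the wave (see, e.g., Ref. [15]).

A classical electron conserves the light-front momentum $\kappa=\varepsilon+p_z>0$. If $\mathbf p$ is its initial transverse momentum, the transverse kinetic momentum $\boldsymbol\pi$ and the energy $\varepsilon$ are

$$
\boldsymbol\pi=\mathbf p+\mathbf a(\xi),\qquad \varepsilon=\frac{\kappa^2+Q^2}{2\kappa},\qquad \mathbf Q\equiv(\pi_x,\pi_y,m). \tag{3}
$$

The solutions of the Lorentz equation are labeled by $\Gamma=(\kappa,\mathbf p,\eta_0,\mathbf r_0)$. They read $\mathbf r=\mathbf r_0+\mathbf R(\xi)$ and $\eta=\eta_0+H(\xi)$, with

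$$
\mathbf R=\frac1\kappa\Big[\mathbf p\,\xi+\int_{-\infty}^\xi\mathbf a\,d\xi'\Big],\qquad
H=\frac1{2\kappa^2}\Big[(m^2+p^2)\xi+\int_{-\infty}^\xi(2\mathbf p\cdot\mathbf a+a^2)\,d\xi'\Big]. \tag{4}
$$

Thus $\mathbf R'=\boldsymbol\pi/\kappa$, $H'=Q^2/2\kappa^2$, and $dt/d\xi=\varepsilon/\kappa\ge1/2$. Each trajectory therefore has a unique position $\mathbf X(t;\Gamma)$ at every time $t$. If $\mathbf X^0_{\kappa\mathbf p}(t)$ denotes the trajectory with $\eta_0=0$ and $\mathbf r_0=0$, then

$$
\mathbf X(t;\Gamma)=\mathbf X^0_{\kappa\mathbf p}(t-\eta_0)+\mathbf r_0-\eta_0\mathbf e_z . \tag{5}
$$

## III. Plane-wave electron states

We use the light-front form of the Dirac equation [16]. It is convenient to choose

$$
\alpha_{x,y}=\begin{pmatrix}0&\sigma_{x,y}\\ \sigma_{x,y}&0\end{pmatrix},\quad
\alpha_z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\beta=\begin{pmatrix}0&\sigma_z\\ \sigma_z&0\end{pmatrix},\quad
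\psi=\frac1{\sqrt2}\begin{pmatrix}\chi\\ \zeta\end{pmatrix}.
$$

The Dirac equation becomes $2i\partial_\xi\chi=\boldsymbol\sigma\cdot\hat{\mathbf Q}\,\zeta$ and $i\partial_\eta\zeta=\boldsymbol\sigma\cdot\hat{\mathbf Q}\,\chi$, where $\hat{\mathbf Q}=(-i\nabla_\perp+\mathbf a,\,m)$. The positive-energy Volkov states are

$$
\chi=u\,e^{iS},\qquad \zeta=\frac{\boldsymbol\sigma\cdot\mathbf Q}{\kappa}\,u\,e^{iS},\qquad S=\mathbf p\cdot\mathbf r-\kappa\,[\eta+H(\xi)], \tag{6}
$$

with a constant two-spinor $u$.

The current of a packet involves pairs of such states, $(\kappa_+,\mathbf p_+)$ and $(\kappa_-,\mathbf p_-)$. To each pair we assign the classical momenta

$$
\kappa=\sqrt{\kappa_+\kappa_-},\qquad
\mathbf p=\frac{\sqrt{\kappa_-}\,\mathbf p_++\sqrt{\kappa_+}\,\mathbf p_-}{\sqrt{\kappa_+}+\sqrt{\kappa_-}} . \tag{7}
$$

Equivalently, for some real $\theta$ and transverse vector $\mathbf d$,

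$$
\kappa_\pm=\kappa e^{\pm\theta},\qquad \mathbf p_\pm=\mathbf p\pm e^{\pm\theta/2}\mathbf d . \tag{8}
$$

We also set

$$
k=\kappa_+-\kappa_-=2\kappa\sinh\theta,\qquad \mathbf q=\mathbf p_+-\mathbf p_-=2\mathbf d\cosh\frac\theta2,\qquad T=\tanh\frac\theta2 .
$$

Then $\mathbf Q_\pm=\mathbf Q+(T\pm1)\mathbf q/2$. From now on, quantities without a subscript refer to the momenta (7).

Substituting $Q_\pm^2=Q^2\pm2e^{\pm\theta/2}\boldsymbol\pi\cdot\mathbf d+e^{\pm\theta}d^2$, we see that the terms with $d^2$ cancel in the difference of the light-front energies:

$$
\frac{Q_+^2}{2\kappa_+}-\frac{Q_-^2}{2\kappa_-}=\mathbf q\cdot\frac{\boldsymbol\pi}{\kappa}-k\,\frac{Q^2}{2\kappa^2}=\mathbf q\cdot\mathbf R'-kH' . \tag{9}
$$

This holds for every value of $\mathbf a$. Ahead of the pulse, $H_\pm$, $H$, and $\mathbf R$ are all proportional to $\xi$, so Eq. (9) integrates without an additional constant:

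$$
S_+-S_-=\mathbf q\cdot[\mathbf r-\mathbf R(\xi)]-k\,[\eta-H(\xi)] . \tag{10}
$$

The interference pattern of two Volkov states is thus carried by the classical trajectories with momenta (7).

For $k\neq0$, no other choice of momenta works for all pulses. In Eq. (9), the terms quadratic in $\mathbf a$ fix $\kappa$ and the linear terms fix $\mathbf p$. The remaining terms then agree with no adjustment of the mass.

## IV. Electron wavepacket

### A. Phase-space distribution

A general positive-energy packet is specified by a two-component amplitude $f(\kappa,\mathbf p)$:

$$
\begin{pmatrix}\chi[f]\\ \zeta[f]\end{pmatrix}=\frac1{(2\pi)^{3/2}}\int_0^\infty\! d\kappa\int\! d^2p\,
\begin{pmatrix}f\\ \kappa^{-1}\boldsymbol\sigma\cdot\mathbf Q\,f\end{pmatrix}e^{iS}. \tag{11}
$$

Ahead of the pulse this is the incident free packet. We take $\|f\|^2=\int|f|^2d\kappa\,d^2p=1$. We assume that $f$ is smooth and that it and its derivatives decrease faster than any power for $\kappa\to0$, $\kappa\to\infty$, and $p\to\infty$. This class includes the packets of Ref. [6] once their fixed value of $p$ is smeared smoothly to make them normalizable.

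For a $2\times2$ matrix $O(\theta)$ we define

$$
W[O](\Gamma)=\frac{2\kappa}{(2\pi)^3}\int d\theta\,d^2q\;f^\dagger(\kappa_-,\mathbf p_-)\,O\,f(\kappa_+,\mathbf p_+)\,e^{i\mathbf q\cdot\mathbf r_0-ik\eta_0}. \tag{12}
$$

The functions we need are

$$
W=W[1],\qquad \mathbf W_\sigma=W[\boldsymbol\sigma],\qquad W_1=W[iT],\qquad W_2=\tfrac14W[1-T^2].
$$

They depend only on the incident state. They are real, as the substitution $(\theta,\mathbf q)\to(-\theta,-\mathbf q)$ shows, and they decrease rapidly (Appendix A).

The marginals of $W$ are

$$
w(\kappa,\mathbf p,\eta_0)\equiv\int W d^2r_0=\frac\kappa\pi\int d\theta\,f^\dagger(\kappa e^{-\theta},\mathbf p)f(\kappa e^{\theta},\mathbf p)\,e^{-2i\kappa\eta_0\sinh\theta},\qquad \int w\,d\eta_0=|f|^2 . \tag{13}
$$

Hence $\int W\,d\Gamma=1$, where $d\Gamma=d\kappa\,d^2p\,d\eta_0\,d^2r_0$. Like any Wigner function, $W$ may take negative values.

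### B. Trajectory decomposition of the current

Each component of the Dirac current has the form

$$
\frac1{(2\pi)^3}\int d\kappa_+d\kappa_-\,d^2p_+\,d^2p_-\;f_-^\dagger\,\mathcal K\,f_+\,e^{i(S_+-S_-)} \tag{14}
$$

with a matrix kernel $\mathcal K$. In the variables of Sec. III the measure is $2\kappa\,d\kappa\,d\theta\,d^2p\,d^2q$.

Suppose that $\mathcal K=g(\kappa,\boldsymbol\pi)\,O(\theta)$ with a scalar function $g$. By Eq. (10), the expression (14) equals

$$
\int d\kappa\,d^2p\;g\,W[O](\kappa,\mathbf p,\eta-H,\mathbf r-\mathbf R)=\int d\Gamma\,\frac\kappa\varepsilon\,g\,W[O](\Gamma)\,\delta(\mathbf x-\mathbf X(t;\Gamma)). \tag{15}
$$

The second form follows from $\partial(\eta-H)/\partial z=-\varepsilon/\kappa$ at fixed $t$. In it, $\boldsymbol\pi$ and $\varepsilon$ are evaluated on the trajectory at time $t$. Additional factors $i\mathbf q$ and $-ik$ in the kernel act as $\nabla_\perp$ and $\partial_\eta=\partial_t-\partial_z$.

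The kernels of $\rho=\psi^\dagger\psi$ and $\mathbf j=\psi^\dagger\boldsymbol\alpha\psi$ are computed in Appendix A:

$$
\begin{aligned}
\rho+j_z&:\quad 1,\\
\rho-j_z&:\quad Q^2/\kappa^2-2i\,\mathbf q\cdot\boldsymbol{\mathcal P},\\
\mathbf j_\perp&:\quad \boldsymbol\pi/\kappa-ik\,\boldsymbol{\mathcal P}+i(\mathbf q\times\mathbf e_z)\,\sigma_z/2\kappa,\\
\boldsymbol{\mathcal P}&=\frac1{2\kappa^2}\Big[(\mathbf Q\times\boldsymbol\sigma)_\perp+iT\boldsymbol\pi-\frac i4(1-T^2)\,\mathbf q\Big].
\end{aligned} \tag{16}
$$

In each of the first three lines, the first term gives the classical current and the other terms are derivatives. Let $\mathbf P$ be the transverse field with kernel $\boldsymbol{\mathcal P}$. Using $\nabla\times(\mathbf e_z\times\mathbf P)=\mathbf e_z\nabla\cdot\mathbf P-\partial_z\mathbf P$, we arrive at our main result:

$$
\boxed{\;\rho=\rho_{\rm cl}-\nabla\cdot\mathbf P,\qquad \mathbf j=\mathbf j_{\rm cl}+\partial_t\mathbf P+\nabla\times\mathbf M\;} \tag{17}
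$$

where

$$
\begin{aligned}
(\rho_{\rm cl},\,\mathbf j_{\rm cl})&=\int d\Gamma\;W\,(1,\dot{\mathbf X})\,\delta(\mathbf x-\mathbf X),\\
\mathbf P&=\int d\Gamma\;\frac{(\mathbf Q\times\mathbf W_\sigma)_\perp+\boldsymbol\pi W_1-\nabla_{\mathbf r_0}W_2}{2\kappa\varepsilon}\,\delta(\mathbf x-\mathbf X),\\
\mathbf M&=\mathbf e_z\times\mathbf P+\mathbf e_z\int d\Gamma\;\frac{W_{\sigma,z}}{2\varepsilon}\,\delta(\mathbf x-\mathbf X).
\end{aligned} \tag{18}
$$

These relations hold at every spacetime point, including points inside the pulse. They describe a medium of noninteracting on-shell charges with polarization $\mathbf P$ and magnetization $\mathbf M$. The pulse enters only through the classical trajectories, and all interference effects are contained in the initial weights.

Integrating Eq. (17) over space also confirms that $\int\rho\,d^3x=\|f\|^2$ at all times.

### C. Twisted wavepackets

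In our representation the spin operator is $\frac12\mathrm{diag}(\sigma_z,\sigma_z)$. The total angular momentum of a free packet therefore acts on $f$ as

$$
\hat J_z=\hat L+\tfrac12\sigma_z,\qquad \hat L=\hat xp_y-\hat yp_x,\qquad \hat{\mathbf r}=i\nabla_{\mathbf p}.
$$

A twisted packet satisfies $\hat J_zf=jf$. Its distribution $W$ is invariant under joint rotations of $\mathbf p$ and $\mathbf r_0$, so $w$ does not depend on the direction of $\mathbf p$.

Two families can be treated explicitly (Appendix C). The first is

$$
f=g(\mathbf p)\,\kappa^\nu e^{-\mu\kappa-\gamma/\kappa},\qquad \mu,\gamma>0,
$$

where $g$ is any smooth, rapidly decreasing spinor, for example a narrow ring with an arbitrary vortex phase. In terms of the Macdonald function $K_0$,

$$
w=\frac2\pi\,\kappa^{2\nu+1}|g|^2\,K_0\Big(2\sqrt{(\mu\kappa+\gamma/\kappa)^2+\kappa^2\eta_0^2}\Big)\ge0 . \tag{19}
$$

Thus $w$ is a true probability density for any $j$. This is the known positivity of the Unterberger distribution for Klauder wavelets [17].

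The second family has the exponential envelope of Ref. [18]:

$$
f=\mathcal N\kappa^\nu(p_x+ip_y)^l\exp\Big[-\mu\kappa-\gamma\,\frac{m^2+p^2}{\kappa}\Big]u_s , \tag{20}
$$

where $l\ge0$, $\sigma_zu_s=2s\,u_s$, and $|u_s|=1$. With $\Delta=\kappa/2\gamma$, the full distribution is

$$
W=\frac{2\mathcal N^2}{\pi^2}(-1)^l\,l!\,\kappa^{2\nu+1}\Delta^{l+1}e^{-G}\,\hat C\,L_l(Y\hat C)\,K_0\big(\sqrt{A^2+B^2}\big). \tag{21}
$$

Here $L_l$ is a Laguerre polynomial, $\hat C=(1-\partial_A)/2$ acts only on $K_0$, and

$$
\begin{aligned}
G&=\tfrac12(p^2/\Delta+\Delta r_0^2), & Y&=2G+2(x_0p_y-y_0p_x),\\
A&=2\mu\kappa+m^2/\Delta+G, & B&=2\kappa\eta_0-\mathbf p\cdot\mathbf r_0 .
\end{aligned}
$$

For $l=0$, the factor $\hat CK_0$ equals $\frac12[K_0(\Omega)+AK_1(\Omega)/\Omega]$ with $\Omega=\sqrt{A^2+B^2}$. In this case $W$ is strictly positive on the whole six-dimensional phase space. For $l>0$ the marginal $w$ is still nonnegative, since Eq. (19) applies at each $\mathbf p$ with $\gamma$ replaced by $\gamma(m^2+p^2)$.

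## V. Results

### A. Overall dynamics

The joint probability density $\varrho$ of $z$ and the canonical transverse momentum involves only pairs with $\mathbf q=0$. For these pairs the kernel of $\rho$ in Eq. (16) is exactly $\varepsilon/\kappa$, so

$$
\varrho(t,z,\mathbf p)=\int d\kappa\,d\eta_0\;w(\kappa,\mathbf p,\eta_0)\,\delta\big(z-X_z(t;\Gamma)\big). \tag{22}
$$

Since $\boldsymbol\pi=\mathbf p+\mathbf a(t+z)$, the joint statistics of $z$ and the transverse kinetic momentum contain no dynamical quantum correction. For the packets of Sec. IV C, they coincide at all times with those of an ordinary classical ensemble with a nonnegative weight.

The transverse density does contain the correction $-\nabla\cdot\mathbf P$. In Appendix B we prove that, for every pulse and every $t$,

$$
\int|\mathbf P|\,d^3x\le\tfrac32\lambda,\qquad \Big|\int\mathbf P\,d^3x\Big|\le\lambda,\qquad
\lambda^2\equiv\int\frac{|f|^2}{\kappa^2}\,d\kappa\,d^2p . \tag{23}
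$$

Let $F(\mathbf x)$ be any function of at most polynomial growth with $|\nabla_\perp F|\le1$. Integration by parts in Eq. (17) gives

$$
\boxed{\;\Big|\int F\rho\,d^3x-\int d\Gamma\,W(\Gamma)\,F(\mathbf X(t;\Gamma))\Big|\le\tfrac32\lambda\;} \tag{24}
$$

In particular, the Kantorovich distance between $\rho$ and $\rho_{\rm cl}$ never exceeds $3\lambda/2$.

The length $\lambda$ is independent of the intensity, frequency, and duration of the pulse, and the error does not accumulate with time. An electron moving toward the pulse has $\kappa\ge m$, so $\lambda$ is at most the reduced Compton wavelength. For the 817 keV electron of Ref. [6], $\lambda\approx0.09$ pm.

Up to this accuracy, the blurring of the rings seen in Ref. [6] is classical transport of the initial weight. According to Eq. (5), parts of the packet with different $\eta_0$ perform the same motion with different delays.

### B. Comparison with classical averaging

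For a twisted packet, $\int W\mathbf r_0\,d\Gamma=0$ by symmetry. Equations (5) and (17) then give the exact mean position

$$
\langle\mathbf x\rangle(t)=\int d\kappa\,d^2p\,d\eta_0\;w\,\big[\mathbf X^0_{\kappa\mathbf p}(t-\eta_0)-\eta_0\mathbf e_z\big]+\int\mathbf P\,d^3x . \tag{25}
$$

Because $w$ is independent of the direction of $\mathbf p$, the first term contains the uniform azimuthal average proposed in Ref. [6]. That prescription is recovered by neglecting $\mathbf P$, the delay $\eta_0$, and the spreads of $\kappa$ and $p$.

The error of the first two steps can now be bounded. Since $|\dot{\mathbf X}^0|<1$,

$$
\Big|\langle\mathbf r\rangle(t)-\int d\kappa\,d^2p\,|f|^2\,\mathbf X^0_{\kappa\mathbf p,\perp}(t)\Big|\le\lambda+\int|w|\,|\eta_0|\,d\kappa\,d^2p\,d\eta_0 . \tag{26}
$$

The last term measures the length of the packet. For packets longer than the laser wavelength, one should keep the delay and use Eq. (25).

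The dipole term cannot be dropped from an exact formula. Consider a twisted packet proportional to a fixed spinor $u_s$ in a pulse polarized along $x$. Then $\mathbf W_\sigma=2sW\mathbf e_z$. In $\langle y\rangle$, the classical term and the term with $W_1$ are odd in $p_y$, and the term with $W_2$ is a total derivative. What remains is

$$
\langle y\rangle(t)=-s\int d\kappa\,d^2p\,d\eta_0\;w\,\frac{\pi_x}{\kappa\varepsilon}. \tag{27}
$$

This shift, perpendicular to the polarization plane, is of the relativistic Hall type [19].

Take a packet narrow in momentum with $p\ll\kappa$ and $m\ll\kappa$, and a pulse with $a_\infty=\kappa$. The final value of $|\langle y\rangle|$ then approaches $1/(2\kappa)=\lambda/2$. Hence the constant $3/2$ in Eq. (24) cannot be replaced by any number below $1/2$.

### C. Total angular momentum and its dispersion

Behind the pulse, the gauge transformation $\psi\to e^{i\mathbf a_\infty\cdot\mathbf r}\psi$ removes the potential. By Eqs. (4) and (11), the result is a free packet with the amplitude

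$$
f_{\rm out}(\kappa,\mathbf p+\mathbf a_\infty)=\exp\Big[-\frac{i(2\mathbf p\cdot\mathbf b+c_0)}{2\kappa}\Big]f(\kappa,\mathbf p), \tag{28}
$$

where $c_0$ is a constant. Every classical trajectory eventually leaves the pulse, so Eq. (22) shows that the probability of remaining at $\xi<\xi_{\max}$ tends to zero. Thus $f_{\rm out}$ is the complete final state. The pulse shifts $\mathbf p$ by $\mathbf a_\infty$ and $\hat{\mathbf r}$ by $\mathbf b/\kappa$.

Displacement or tilt alone broadens the angular momentum about a fixed axis, as is known for optical vortices [20]. To separate this effect, we allow the axis to move:

$$
\hat J=(\hat{\mathbf r}-\mathbf r_*)\times(\mathbf p-\kappa\mathbf v)+\tfrac12\sigma_z .
$$

In this subsection a cross product denotes its $z$ component. The operator $\hat J$ is $\hat J_z$ transformed by a translation $\mathbf r_*$ and by a transverse light-front boost $\mathbf v$, which is a Lorentz transformation preserving $\xi$ [16].

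Measuring $\hat J$ in the state $f_{\rm out}$ is equivalent to measuring $\hat J_z+\hat V+\delta\mathbf r\times\delta\mathbf p$ in the state $f$, where

$$
\delta\mathbf r=\mathbf b/\kappa-\mathbf r_*,\qquad \delta\mathbf p=\mathbf a_\infty-\kappa\mathbf v,\qquad \hat V=\hat{\mathbf r}\times\delta\mathbf p+\delta\mathbf r\times\mathbf p .
$$

Below, all averages on the right-hand sides refer to $f$. The operator $\hat V$ changes $j$ by $\pm1$, whereas functions of $\kappa$ preserve it. Therefore

$$
\langle J\rangle=j+\langle\delta\mathbf r\times\delta\mathbf p\rangle,\qquad (DJ)^2=\|\hat Vf\|^2+\mathrm{Var}(\delta\mathbf r\times\delta\mathbf p), \tag{29}
$$

where $DJ$ is the standard deviation.

At each $\kappa$, rotational symmetry gives $\langle\hat r_i\hat r_k\rangle=\frac12\delta_{ik}\langle\hat r^2\rangle$, the same relation for $\mathbf p$, and $\mathrm{Re}\langle\hat r_ip_k\rangle=\frac12\delta_{ik}\mathrm{Re}\langle\hat{\mathbf r}\cdot\mathbf p\rangle+\frac12\epsilon_{ik}\langle\hat L\rangle$. It follows that

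$$
\|\hat Vf\|^2=\tfrac12\big\langle|\delta\mathbf p|^2\hat r^2+|\delta\mathbf r|^2p^2\big\rangle-\mathrm{Re}\big\langle(\delta\mathbf r\cdot\delta\mathbf p)\,\hat{\mathbf r}\cdot\mathbf p\big\rangle+\big\langle(\delta\mathbf r\times\delta\mathbf p)\hat L\big\rangle . \tag{30}
$$

Equation (29) yields a simple criterion: *the final state is an eigenstate of some $\hat J$ in this family if and only if $\mathbf a_\infty=\mathbf b=0$.* Indeed, $DJ=0$ requires $\hat Vf=0$. A nonzero real linear combination of $\hat{\mathbf r}$ and $\mathbf p$ has no normalizable eigenvector. Hence $\delta\mathbf r$ and $\delta\mathbf p$ must vanish on a set of $\kappa$ of positive measure, which forces $\mathbf a_\infty=\mathbf b=0$. Conversely, in that case Eq. (28) is a phase depending on $\kappa$ alone, and it commutes with $\hat J_z$.

Let us now specialize to linear polarization. Then $\mathbf a_\infty\parallel\mathbf b$, so $\langle J_z\rangle=j$ exactly. If $S_E\ne0$, we can write $\mathbf b=-\xi_c\mathbf a_\infty$, where $\xi_c$ is the centroid of the electric field. Choosing $\mathbf r_*=-\xi_c\mathbf v$ gives $\hat V=\hat{\mathbf r}_c\times\delta\mathbf p$. Here $\hat{\mathbf r}_c=\hat{\mathbf r}+\xi_c\mathbf p/\kappa$ is the position at which the unperturbed electron would cross the front $\xi=\xi_c$.

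For the laboratory axis, and for the axis with $\mathbf v=\mathbf a_\infty/\kappa_0$, we obtain respectively

$$
DJ_z=\frac{|eS_E|}{\sqrt2}\,\langle\hat r_c^2\rangle^{1/2},\qquad
DJ=\frac{|eS_E|}{\sqrt2}\,\big\langle(1-\kappa/\kappa_0)^2\,\hat r_c^2\big\rangle^{1/2}. \tag{31}
$$

The first formula is the exact law for the growth of the dispersion with the field area. It diverges in the Bessel limit, where the radius of the packet is infinite.

The second formula shows that most of this dispersion is due to the choice of axis. Take $\kappa_0=\langle\kappa\rangle$ and suppose that the radius depends weakly on $\kappa$. The dispersion is then reduced by a factor equal to the relative spread of $\kappa$. This factor is about $0.05$ for the slow packet considered in Fig. 7 of Ref. [6].

A vanishing area does not guarantee a sharp angular momentum. For $S_E=0$, Eq. (30) gives

$$
DJ_z=\frac{|\mathbf b|}{\sqrt2}\,\langle p^2/\kappa^2\rangle^{1/2}. \tag{32}
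$$

The pulse of Ref. [6] has the form $E_x=E_*e^{-\omega^2\xi^2/N^2}\sin(\omega\xi+\phi)$, with its tails cut off where they are negligible. For this pulse,

$$
S_E=\frac{\sqrt\pi NE_*}{\omega}\,e^{-N^2/4}\sin\phi,\qquad b_x=-\frac{\sqrt\pi\,eN^3E_*}{2\omega^2}\,e^{-N^2/4}\cos\phi .
$$

No carrier-envelope phase makes both quantities vanish.

Our formulas refer to the kinetic angular momentum, which is conserved after the pulse. The canonical operator in the gauge (1) differs from it by $ya_\infty$ for polarization along $x$, so its mean contains the shift (27). This may account for the small deviation of $\langle J_z\rangle$ from $j$ reported in Ref. [6].

## VI. Conclusion

The agreement between Dirac wavepackets and averaged classical trajectories found numerically in Ref. [6] reflects an exact identity. In any plane-wave pulse, the Dirac current is that of a classical ensemble of charges and dipoles whose weights are fixed by the incident state. The dipoles do not affect the longitudinal distribution, and their effect on the full density is bounded by $3\lambda/2$ at any intensity and time. One distribution $W$, known in closed form for exponential twisted packets, therefore serves for all pulses.

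The final angular momentum is governed by the area and the first moment of the field. The broadening that remains about a co-moving axis is set by the spread of the light-front momentum.

The derivation relies on the plane-wave form of the field and does not cover focusing or radiation. The weight $W$ is in general signed.

## Appendix A: Convergence and spinor kernels

In the variables $(k,\mathbf q)$, Eq. (12) is the Fourier transform of $f_-^\dagger Of_+/\cosh\theta$. The momentum $\kappa$ lies between $\kappa_+$ and $\kappa_-$, and $\mathbf p$ is a convex combination of $\mathbf p_\pm$. Hence $\kappa^{\pm1}$, $p$, $q$, $|k|$, and $e^{|\theta|}$ are bounded by polynomials in $\kappa_\pm$, $1/\kappa_\pm$, and $p_\pm$.

Derivatives with respect to $\mathbf q$ and $k$, where $\partial_k=(2\kappa\cosh\theta)^{-1}\partial_\theta$, produce only such factors. Consequently, the functions $W[O]$ used above and their $\mathbf r_0$ derivatives decrease faster than any power of $\kappa$, $1/\kappa$, $p$, $|\eta_0|$, and $r_0$. This justifies the interchanges of integrals and the integrations by parts in the main text.

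We have $\rho+j_z=|\chi|^2$, $\rho-j_z=|\zeta|^2$, and $j_i=\mathrm{Re}\,\chi^\dagger\sigma_i\zeta$ for $i=x,y$. The first kernel is therefore $1$. The second is

$$
\frac{(\boldsymbol\sigma\cdot\mathbf Q_-)(\boldsymbol\sigma\cdot\mathbf Q_+)}{\kappa^2}=\frac{Q^2+T\boldsymbol\pi\cdot\mathbf q-\frac14(1-T^2)q^2-i\mathbf q\cdot(\mathbf Q\times\boldsymbol\sigma)}{\kappa^2}, \tag{A1}
$$

where we used $\mathbf Q_\pm=\mathbf Q+(T\pm1)\mathbf q/2$. This is the second line of Eq. (16).

For the third kernel we need

$$
\sigma_i\,\boldsymbol\sigma\cdot\mathbf U=U_i+i(\mathbf U\times\boldsymbol\sigma)_i,\qquad T(1+\cosh\theta)=\sinh\theta,\qquad T\sinh\theta=\cosh\theta-1 .
$$

These relations give

$$
\frac{\sigma_i\,\boldsymbol\sigma\cdot\mathbf Q_+}{2\kappa_+}+\frac{\boldsymbol\sigma\cdot\mathbf Q_-\,\sigma_i}{2\kappa_-}=\frac1\kappa\Big[\boldsymbol\pi\cosh\theta-\frac T2\mathbf q+i\Big(\frac{\mathbf q}2-\mathbf Q\sinh\theta\Big)\times\boldsymbol\sigma\Big]_i . \tag{A2}
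$$

Since $(1-T^2)\sinh\theta=2T$, we also have

$$
-ik\boldsymbol{\mathcal P}=\frac1\kappa\Big[(\cosh\theta-1)\boldsymbol\pi-\frac T2\mathbf q-i\sinh\theta\,(\mathbf Q\times\boldsymbol\sigma)_\perp\Big].
$$

Subtracting this from Eq. (A2) leaves $\boldsymbol\pi/\kappa+i(\mathbf q\times\mathbf e_z)\sigma_z/2\kappa$, as stated in Eq. (16).

## Appendix B: Bound on the polarization

Substitution of $\mathbf Q_\pm=\mathbf Q+(T\pm1)\mathbf q/2$ verifies the identity

$$
\mathcal P_i=-\frac{i}{4\kappa^2}\big[(1-T)\,\sigma_i\,\boldsymbol\sigma\cdot\mathbf Q_+-(1+T)\,\boldsymbol\sigma\cdot\mathbf Q_-\,\sigma_i\big]+\frac{i(1-T^2)\,q_i}{8\kappa^2}. \tag{B1}
$$

Put $\Sigma=\sqrt{\kappa_+}+\sqrt{\kappa_-}$. Then $1\mp T=2\sqrt{\kappa_\mp}/\Sigma$ and $\kappa^2=\kappa_+\kappa_-$. The dependence on $\kappa_+$ and $\kappa_-$ factorizes if we write

$$
\Sigma^{-1}=\int_0^\infty e^{-\tau\Sigma}d\tau,\qquad \Sigma^{-2}=\int_0^\infty\tau e^{-\tau\Sigma}d\tau .
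$$

With $h_\tau=e^{-\tau\sqrt\kappa}f$ and $g_\tau=\kappa^{-1/2}h_\tau$, we obtain $\mathbf P=\mathbf P^{(1)}+\mathbf P^{(2)}$, where

$$
P_i^{(1)}=\mathrm{Im}\int_0^\infty d\tau\;\chi[g_\tau]^\dagger\sigma_i\,\zeta[h_\tau],\qquad
\mathbf P^{(2)}=\frac12\int_0^\infty\tau\,d\tau\;\nabla_\perp\big|\chi[g_\tau]\big|^2 . \tag{B2}
$$

Each auxiliary amplitude defines a solution of the Dirac equation in the same pulse. By conservation of the norm, the $L^2(d^3x)$ norms of $\chi[g]$ and $\zeta[g]$ are at most $\sqrt2\|g\|$ at any time. This is why the estimates below do not depend on the field.

The Cauchy–Schwarz inequality, applied first in $\mathbf x$ and then in $\tau$, gives

$$
\int|\mathbf P^{(1)}|\,d^3x\le2\Big(\int\|g_\tau\|^2d\tau\Big)^{1/2}\Big(\int\|h_\tau\|^2d\tau\Big)^{1/2}=\langle\kappa^{-3/2}\rangle^{1/2}\langle\kappa^{-1/2}\rangle^{1/2}\le\lambda . \tag{B3}
$$

The last step is Jensen's inequality.

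For the second term, note that $\big|\nabla_\perp|\chi|^2\big|\le2|\chi|\,|(-i\nabla_\perp+\mathbf a)\chi|$. At fixed $t$ and $z$ the vector $\mathbf a$ is constant, so Plancherel's theorem gives

$$
\int|(-i\nabla_\perp+\mathbf a)\chi[g]|^2d^2r\le\int|\boldsymbol\sigma\cdot\hat{\mathbf Q}\,\chi[g]|^2d^2r=\int|\zeta[\kappa g]|^2d^2r .
$$

Therefore

$$
\int|\mathbf P^{(2)}|\,d^3x\le2\Big(\int\tau\|g_\tau\|^2d\tau\Big)^{1/2}\Big(\int\tau\|\kappa g_\tau\|^2d\tau\Big)^{1/2}=2\cdot\frac\lambda2\cdot\frac12=\frac\lambda2 . \tag{B4}
$$

The sum of Eqs. (B3) and (B4) is the first bound in Eq. (23). The second bound follows because $\mathbf P^{(2)}$ is a transverse gradient and integrates to zero.

## Appendix C: Distributions of the exponential packets

We use the standard integral

$$
\int_{-\infty}^\infty e^{-A\cosh\theta-iB\sinh\theta}\,d\theta=2K_0\big(\sqrt{A^2+B^2}\big),\qquad A>0 . \tag{C1}
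$$

For the first family, $f_-^\dagger f_+=|g|^2\kappa^{2\nu}\exp[-2(\mu\kappa+\gamma/\kappa)\cosh\theta]$ at $\mathbf q=0$. Equation (19) follows at once.

For the packet (20), put $C=\cosh^2(\theta/2)$, so that $d^2q=4C\,d^2d$. Completing the square turns the total exponent in Eq. (12) into

$$
-\frac{(\mathbf d-\mathbf d_0)^2}{\Delta}-G-A\cosh\theta-iB\sinh\theta,\qquad \mathbf d_0=\mathbf p\sinh\frac\theta2+i\Delta\,\mathbf r_0\cosh\frac\theta2 .
$$

We shift the integration variable by $\mathbf d_0$ and denote the complex coordinate of the shifted vector by $D$. With $Z=p_x+ip_y+i\Delta(x_0+iy_0)$, the two vortex factors become

$$
\big(e^{\theta/2}\sqrt C\,Z+e^{\theta/2}D\big)^l\big(e^{-\theta/2}\sqrt C\,Z^*-e^{-\theta/2}D^*\big)^l .
$$

The Gaussian weight has total mass $\pi\Delta$ and moments $\langle D^nD^{*n'}\rangle=\delta_{nn'}\,n!\,\Delta^n$. Since $|Z|^2=\Delta Y$, the average of the vortex factors is

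$$
\sum_{n=0}^l\binom ln^2n!\,(-\Delta)^n(C\Delta Y)^{l-n}=l!\,(-\Delta)^lL_l(CY).
$$

Finally, multiplication by $C=(1+\cosh\theta)/2$ under the integral (C1) is equivalent to applying $\hat C$. This gives Eq. (21).
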